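\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{NONNEGATIVE TIME-PERIODIC POTENTIALS\\ WITH PRESCRIBED RESONANCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all possible resonance sets of the wave equation with a smooth, real, time-periodic potential of compact spatial support in odd dimensions $d\ge3$. A finite or infinite sequence of nonzero complex numbers occurs, with multiplicities, if and only if it is rapidly decreasing and invariant under conjugation. The potential can always be chosen nonnegative, with any given period and with support in any given ball. In particular, the upper bound of Bony--Petkov is optimal. Using plurisubharmonic functions, we deduce that a generic time-periodic potential has infinitely many resonances, and that along a subsequence they decay more slowly than any rapidly decreasing sequence fixed in advance. The construction uses one-dimensional inverse scattering to produce a pulse which acts with rank exactly one between two regions of space-time. Huygens' principle then allows us to attach to this pulse infinitely many delay lines which do not interact.
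\end{abstract}

\section{INTRODUCTION}

Let $d\ge3$ be odd, let $a,T>0$, and put $\B_a:=\{x\in\R^d:|x|<a\}$. For $\F=[0,\infty)$, $\R$ or $\C$, let $\V_\F$ be the set of smooth functions $V:\R\times\R^d\to\F$ such that
\[
V(t+T,x)=V(t,x),\qquad V(t,x)=0\quad\text{for }|x|\ge a.
\]
With the $C^\infty$ topology this is a complete metric space. We consider the equation
\begin{equation}\label{wave}
(\Box+V)u=0,\qquad \Box:=\partial_t^2-\Delta .
\end{equation}
Removing the incoming and outgoing subspaces from the propagator of \eqref{wave} over one period gives the Lax--Phillips monodromy operator $Z_V$, whose definition we recall in Section \ref{sec2}. A power of $Z_V$ is compact, and the nonzero eigenvalues of $Z_V$ are called the resonances of $V$. They govern the growth or decay of the local energy. The theory goes back to Cooper--Strauss, \cite{CS}, and an account is given in Petkov's book \cite{P}. We list the resonances according to algebraic multiplicity,
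\[
|z_1(V)|\ge|z_2(V)|\ge\cdots,
\]
and complete the list with zeros if it is finite. If $V$ does not depend on $t$, they are the numbers $e^{-i\lambda T}$, where $\lambda$ is a resonance of $-\Delta+V$. In this paper we ask which lists occur, and what the list looks like for a typical $V$.

Two restrictions are known. The list is invariant under conjugation when $V$ is real. Moreover, Bony--Petkov, \cite{BP}, bound the number of resonances outside a small disc; in terms of the list,
\begin{equation}\label{rapid}
|z_j(V)|=O(j^{-k})\quad\text{as }j\to\infty,\text{ for every }k.
\end{equation}
We call a sequence satisfying \eqref{rapid} \emph{rapidly decreasing}, and we regard finite sequences as rapidly decreasing. Much less is known about the existence of resonances. Colombini--Petkov--Rauch, \cite{CPR}, construct a nonnegative potential in dimension three which has a resonance with $|z|>1$, and hence exponentially growing solutions. Our first result shows that there are no restrictions beyond the two above, even for nonnegative potentials.

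\begin{thm}\label{thm1}
Let $d\ge3$ be odd and $a,T>0$. Let $(z_j)$ be a finite or infinite sequence in $\C\setminus\{0\}$, ordered by nonincreasing modulus. The following are equivalent.
\begin{enumerate}
\item[(i)] The sequence is rapidly decreasing and, counting repetitions, invariant under conjugation.
\item[(ii)] It is the list of all resonances of some $V\in\V_\R$.
\item[(iii)] It is the list of all resonances of some $V\in\V_{[0,\infty)}$.
\end{enumerate}
In (iii) one may also require that every resonance have geometric multiplicity one.
\end{thm}

For example, a nonnegative potential can have a single resonance, placed at any nonzero real number. This contains the existence statement of \cite{CPR} and gives it in all odd dimensions $d\geq 3$. Taking the number $1$ repeated $k$ times, we obtain $V\ge0$ with $\|Z_V^n\|\asymp n^{k-1}$, so polynomial growth of every degree occurs as well.

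The potentials in the proof of Theorem \ref{thm1} are very special. The next theorem shows that \eqref{rapid} cannot be improved for generic potentials either.

\begin{thm}\label{thm2}
Let $d\ge3$ be odd, let $\F=[0,\infty)$, $\R$ or $\C$, and let $(\epsilon_j)$ be a rapidly decreasing sequence of positive numbers. Then
\[
\mathfrak M:=\{V\in\V_\F:\ |z_j(V)|>\epsilon_j\text{ for infinitely many }j\}
\]
is a dense $G_\delta$ subset of $\V_\F$. In particular, a generic $V\in\V_\F$ has infinitely many resonances.
\end{thm}

We pass from Theorem \ref{thm1} to Theorem \ref{thm2} by means of a result on analytic families. Recall that a set is \emph{pluripolar} if it is locally contained in the set where a plurisubharmonic function, not identically $-\infty$, equals $-\infty$. Countable unions of pluripolar sets are pluripolar, and a pluripolar subset of $\C$ meets $\R$ in a set of Lebesgue measure zero; see \cite{LG}, \cite{Ra}.

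\begin{thm}\label{thm3}
Let $\Omega\subset\C^p$ be open and connected, and let $\Omega\ni\zeta\mapsto V_\zeta\in\V_\C$ be analytic as a map into $L^\infty$. Suppose that for some $\zeta_0\in\Omega$ and some nondecreasing $L:\N\to[1,\infty)$ we have $|z_j(V_{\zeta_0})|\ge e^{-L(j)}$ for all $j$. Let $j_k\in\N$ and $M_k>0$ satisfy
\[
\sum_k \frac{L(2j_k)}{M_k}<\infty .
\]
Then, for $\zeta$ outside a pluripolar set, $|z_{j_k}(V_\zeta)|\ge e^{-M_k}$ for all large $k$. In particular, for $\zeta$ outside a pluripolar set,
\[
|z_j(V_\zeta)|\ge\exp\big(-L(4j)\log^2j\big)\quad\text{for all large }j.
\]
\end{thm}

The main difficulty in Theorem \ref{thm1} is that a smooth potential scatters infinitely many modes, each of which may produce unwanted resonances. We force every wave which persists for many periods to pass through a channel of rank one. This channel is a pulse $q(t)\chi(x)$ whose Green's function is exactly constant between certain small regions of space-time. Its output is carried by chains of small scatterers, and the $n$th chain delivers it to the pulse $n$ periods later, multiplied by a number $c_n$ of our choice. By Huygens' principle the scatterers can be placed so that there is no other interaction. The resonances are then the reciprocals of the zeros of $1-\sum c_nw^n$. The $n$th chain has $O(n)$ members, and for this reason the decay of $c_n$ needed to make the potential smooth is precisely the decay supplied by \eqref{rapid}.

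For potentials independent of time the picture is different. Every nonzero real smooth compactly supported potential in odd dimensions has infinitely many resonances, by S\'a Barreto--Zworski, \cite{SZ}, and characterizations of resonance sets are known in dimension one, see Korotyaev, \cite{Ko}. For further results on time-periodic potentials we refer to \cite{CMS}, \cite{BP}, \cite{PT} and the references there. We know of no earlier result showing that \eqref{rapid} is sharp, or prescribing the resonances of a time-periodic potential.

Several ideas below come from earlier work. In a different setting, J\'ez\'equel, \cite{J}, realizes explicit entire functions as dynamical determinants of smooth weighted hyperbolic maps. Defining a potential from a desired solution is familiar from Meshkov's example, \cite{Me}. The Miura substitution, the Zakharov--Shabat series and the Darboux transformation used in Section \ref{sec31} are standard in one-dimensional scattering, see \cite{AS}, \cite{DT}. Propagating a lower bound from one example by plurisubharmonicity is due to Christiansen, \cite{Ch}, and Christiansen--Hislop, \cite{CH}. We use the series form of this argument from Dinh--Vu, \cite{DV}, with an exhaustion of the parameter domain as in Cunningham, \cite{Cu}.

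Section \ref{sec2} describes resonances in terms of outgoing solutions and includes a short proof of \eqref{rapid}. Section \ref{sec3} contains the construction and proves Theorem \ref{thm1}. Theorems \ref{thm3} and \ref{thm2} are proved in Section \ref{sec4}.

\section{PRELIMINARIES AND THE UPPER BOUND}\label{sec2}

We write $y=(t,x)$ for points of $\R^{1+d}$, and set $\langle y,y'\rangle:=tt'-x\cdot x'$ and $m:=(d-3)/2$. Let $E$ be the forward solution operator of $\Box$. It is convolution with a distribution which vanishes for $t<0$ and, for $t>0$, equals
\begin{equation}\label{fund}
\frac{1}{2\pi^{m+1}}\,\delta^{(m)}(t^2-|x|^2).
\end{equation}
We also use that, for $r=|x|>0$ and all $t$, the inverse Fourier transform of $|\xi|^{-1}\sin t|\xi|$ is
\begin{equation}\label{sine}
\Big(-\frac1{2\pi r}\partial_r\Big)^m\,\frac{\delta(t-r)-\delta(t+r)}{4\pi r}.
\end{equation}
Huygens' principle says that $Ef$ is supported on the forward light rays issuing from $\supp f$. Consequently $Ef\in L^2_{\rm loc}$ is defined for every $f\in L^2_{\rm loc}$ supported in $\R\times\overline{\B}_a$, with no condition as $t\to-\infty$. The forward solution operator of $\Box+W$ is denoted by $E_W$.

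Let $U_0(t)$ and $U_V(t,s)$ be the free and perturbed propagators on $\dot H^1(\R^d)\times L^2(\R^d)$. Let $D_\pm$ be the space of data whose free solution vanishes for $|x|<a\pm t$, $\pm t\ge0$. These two spaces are orthogonal. Let $\K$ be the orthogonal complement of $D_+\oplus D_-$ and $\Pi$ the orthogonal projection onto $\K$. We recall from \cite{LP} that $\K$ contains $(0,f)$ when $\supp f\subset\overline{\B}_a$, that $U_0(t)$ preserves $D_+$ and $\K\oplus D_+$ for $t\ge0$, and that $U_0(t)\K\subset D_+$ for $t\ge2a$. For $t\ge s$ define
\[
Z_0(t-s):=\Pi U_0(t-s)|_\K,\qquad Z_V(t,s):=\Pi U_V(t,s)|_\K,\qquad Z_V:=Z_V(T,0).
\]
Thus $Z_0(t)$ is a semigroup which vanishes for $t\ge2a$.

By Duhamel's formula, $U_V(t,s)\K\subset\K\oplus D_+$. Since elements of $D_+$ vanish in $\B_a$, the projection $\Pi$ does not change the solution there. Hence $w(t)=Z_V(t,s)w(s)$ is the unique solution of
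\begin{equation}\label{duh}
w(t)=Z_0(t-s)w(s)-\int_s^tZ_0(t-t')\big(0,V(t')w_1(t')\big)\,dt',
\end{equation}
where $w_1$ is the first component of $w$. It follows that $Z_V(nT,0)=Z_V^n$. Iterating \eqref{duh} shows that $Z_V$ is analytic in operator norm as a function of $V\in L^\infty$.

We call $u\in L^2_{\rm loc}(\R^{1+d})$ \emph{outgoing} if $u=-E(Vu)$, and we put $\mathcal Tu(t,x):=u(t+T,x)$.

\begin{lm}\label{out}
For $z\ne0$ and $k\ge1$, the space $\ker(Z_V-z)^k$ is isomorphic to the space of outgoing $u$ with $(\mathcal T-z)^ku=0$.
\end{lm}

\begin{proof}
Call a continuous $w:\R\to\K$ a trajectory if \eqref{duh} holds for all $t\ge s$. Since $Z_0(t)=0$ for $t\ge2a$, this is equivalent to
\[
w(t)=-\int_{-\infty}^tZ_0(t-t')\big(0,V(t')w_1(t')\big)\,dt'.
\]
For a trajectory $w$, the function $u=-E(Vw_1)$ agrees with $w_1$ on $\R\times\B_a$ and so is outgoing. Conversely, if $u$ is outgoing, the last integral with $u$ in place of $w_1$ defines a trajectory. These maps are inverse to each other and commute with $\mathcal T$.

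A trajectory satisfies $(\mathcal T-z)^kw=0$ if and only if $w(lT)\in\ker(Z_V-z)^k$ for every $l\in\Z$. As $Z_V$ is invertible on this kernel, each of its elements is $w(0)$ for exactly one such trajectory.
\end{proof}

In particular, the resonances do not change if $a$ is increased, or if $V$ is replaced by $\lambda^2V(\lambda t,\lambda x)$ and $(T,a)$ by $(T/\lambda,a/\lambda)$.

\begin{prop}[cf.\ \cite{BP}]\label{upper}
Fix an integer $n_0>7a/T$. For every $V\in\V_\C$ the operator $Z_V^{n_0}$ is compact, and \eqref{rapid} holds.
\end{prop}

\begin{proof}
Let $u$ and $u_0$ be the perturbed and free solutions with data $w\in\K$ at $t=0$. Then $v=1_{t>0}(u-u_0)$ solves $(\Box+V)v=-1_{t>0}Vu_0$, and the right side is supported in $[0,2a]\times\overline{\B}_a$. Backward light rays from a point with $t>4a$, $|x|\le a$ miss this set and enter $\{t<0\}$, where $v=0$. By propagation of singularities, \cite[Theorem 26.1.1]{Ho}, $Vu=Vv$ is smooth for $t>4a$.

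Let $\mathcal C=(n_0T-2a,n_0T)\times\B_a$. By the closed graph theorem, $w\mapsto Vu|_{\mathcal C}$ is bounded from $\K$ to $H^k(\mathcal C)$ for each $k$. By \eqref{duh}, $Z_V^{n_0}$ therefore factors through the embedding $H^k(\mathcal C)\to L^2(\mathcal C)$, whose singular values are $O(j^{-k/(d+1)})$. Weyl's inequality, \cite{Si}, now gives $\sum_j|z_j(V)|^p<\infty$ for every $p>0$, which is \eqref{rapid}.
\end{proof}

\section{NONNEGATIVE POTENTIALS WITH PRESCRIBED RESONANCES}\label{sec3}

\subsection{A pulse of rank one}\label{sec31}

We first prescribe part of the reflection data of a nonnegative potential on the line.

\begin{lm}\label{oned}
Let $B_1\in C^\infty(\R;\R)$ be odd. For all small $\eps>0$ there is $q\in C_c^\infty((-3,3))$, $q\ge0$, with the following property. For real $k$, the solution of $\phi''+(k^2+q)\phi=0$ which equals $e^{ikt}$ for $t\le-3$ equals $\alpha(k)e^{ikt}+\beta(k)e^{-ikt}$ for $t\ge3$, where
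\[
\alpha(k)=\int e^{-iks}\,dA(s),\qquad\beta(k)=-\int e^{iks}B(s)\,ds .
\]
Here $A$ is a finite real measure on $[0,12]$, and $B$ is a real continuous function supported in $[-6,6]$ with $B=\eps B_1$ on $[-5,5]$.
\end{lm}

\begin{proof}
\emph{Step 1: a small potential of variable sign.} Let $X$ be the Banach space of real continuous functions on $\R$ vanishing outside $[-3,3]$. For smooth $p\in X$ solve
\[
\alpha_0'=pe^{-2ikt}\beta_0,\qquad\beta_0'=pe^{2ikt}\alpha_0,\qquad(\alpha_0,\beta_0)=(1,0)\ \text{ for }t\le-3 .
\]
Differentiating twice shows that $\phi_0=\alpha_0e^{ikt}+\beta_0e^{-ikt}$ satisfies $\phi_0''+(k^2+q_0)\phi_0=0$, where $q_0:=-p'-p^2$. Write $\alpha_0(k),\beta_0(k)$ for the values at $t\ge3$. Iterating the system, we find that $\alpha_0(k)-1$ and $\beta_0(k)$ are the sums, over even $n\ge2$ and odd $n\ge1$ respectively, of
\[
\int_{t_1<\dots<t_n}p(t_1)\cdots p(t_n)\,e^{2ik(t_1-t_2+t_3-\cdots)}\,dt_1\cdots dt_n .
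\]
For even $n$ the alternating sum lies in $[-6,0]$, so $\alpha_0(k)=\int e^{-iks}dA_0(s)$ for a finite real measure $A_0$ on $[0,12]$. For odd $n$ we take the alternating sum $\sigma$ and the gaps $h_j=t_{j+1}-t_j$ as variables, so that $t_1=\sigma-h_2-h_4-\dots-h_{n-1}$. This gives
\[
\beta_0(k)=\int e^{2ik\sigma}\big(p+M(p)\big)(\sigma)\,d\sigma,\qquad
M(p)(\sigma):=\sum_{n=3,5,\dots}\int_{(0,\infty)^{n-1}}p(t_1)\cdots p(t_n)\,dh .
\]
On the support of the integrand, $t_1\le\sigma\le t_n$ and $\sum h_j\le6$. The $n$th term therefore comes from an $n$-linear map on $X$ of norm at most $6^{n-1}/(n-1)!$. Hence $M:X\to X$ is smooth, with $M(0)=0$ and $M'(0)=0$. It preserves oddness, and it commutes with translations which keep the support in $[-3,3]$.

Choose an odd $g\in C_c^\infty((-3,3))$ with $g(\sigma)=2B_1(2\sigma)$ for $|\sigma|\le2.5$, with $g'\ge0$ on $(-\infty,-2.7]$, and with $g_*:=g(-2.7)>0$. Choose an even $\psi\in C_c^\infty((-2.6,2.6))$ equal to $1$ on $[-2.5,2.5]$. For small $\eps$, the contraction principle gives a unique small solution $p\in X$ of
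\[
p=\eps g-\psi M(p).
\]
It is odd, of size $O(\eps)$, and equal to $\eps g$ for $|t|\ge2.6$. For small $s$, the translate $p(\cdot+s)$ solves the same equation with $g$ and $\psi$ translated. By the implicit function theorem it is a smooth $X$-valued function of $s$, so $p$ is smooth. Differentiating the equation gives $\|p'\|_\infty=O(\eps)$. Thus $q_0$ is even and, with $C_0$ independent of $\eps$,
\begin{equation}\label{q0}
|q_0|\le C_0\eps,\qquad -q_0\ge\eps g'\ge0\quad\text{on }(-\infty,-2.7].
\end{equation}
Put $B(s):=\frac12(p+M(p))(s/2)$. Then $B=\eps B_1$ on $[-5,5]$ and $\beta_0(k)=\int e^{iks}B(s)\,ds$.

\emph{Step 2: a Darboux transformation.} Fix $\kappa_0>C_0/g_*$, and for $\kappa\ge\kappa_0$ consider
\begin{equation}\label{ric}
\omega'=\omega(2\kappa-\omega)-q_0,\qquad\omega=0\ \text{ for }t\le-3 .
\end{equation}
As long as $\omega\le\kappa$, \eqref{q0} gives $\omega\ge\eps g\ge0$ on $[-3,-2.7]$, and from then on
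\begin{equation}\label{grow}
\omega'\ge\kappa\omega-C_0\eps>0 .
\end{equation}
Call $\kappa$ slow if $\omega$ exists on $[-3,0]$ and satisfies $\omega<\kappa$ there. This is an open condition, and $\kappa_0$ is slow when $\eps$ is small. By \eqref{grow}, a slow $\kappa$ satisfies $\kappa>\eps(g_*-C_0/\kappa_0)e^{2.7\kappa}$, so large $\kappa$ are not slow.

Let $\kappa$ be the smallest value above $\kappa_0$ which is not slow. It is a limit of slow values, so $0\le\omega\le\kappa$ on $[-3,0]$, and $\omega=\kappa$ somewhere in this interval. At such a point $\omega'=\kappa^2-q_0>0$, so the point must be $t=0$. As $q_0$ is even, the formula $\omega(t)=2\kappa-\omega(-t)$ continues the solution of \eqref{ric} to $\R$. Define
\[
q:=q_0+2\omega'=2\omega(2\kappa-\omega)-q_0 .
\]
This is an even function in $C_c^\infty((-3,3))$. For $t\le0$ we have $q\ge2\kappa\omega-q_0\ge0$ by \eqref{q0} and \eqref{grow}. Hence $q\ge0$.

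With $\mathcal A=\partial_t+\kappa-\omega$, equation \eqref{ric} gives $\mathcal A^*\mathcal A=-\partial_t^2-q_0+\kappa^2$ and $\mathcal A\mathcal A^*=-\partial_t^2-q+\kappa^2$. Therefore $\phi=(ik+\kappa)^{-1}\mathcal A\phi_0$, and since $\omega=2\kappa$ for $t\ge3$,
\[
\alpha(k)=\frac{ik-\kappa}{ik+\kappa}\,\alpha_0(k),\qquad\beta(k)=-\beta_0(k).
\]
So we may take $A=A_0-2\kappa\,A_0*(e^{-\kappa s}1_{s>0})$. For $s>12$ this has density $-2\kappa e^{-\kappa s}\alpha_0(i\kappa)$. At $k=i\kappa$ we have $\phi_0=\exp(-\kappa t+\int_{-3}^t\omega)$, which is a multiple of $e^{\kappa t}$ for $t\ge3$. Thus $\alpha_0(i\kappa)=0$, and $A$ is supported in $[0,12]$.
\end{proof}

Let $e_1,e_2$ be the first two coordinate vectors of $\R^d$. We introduce six closed balls in $\R^{1+d}$, each of radius $1/20$, with the following centers:
\[
\begin{array}{lll}
Q_+:\ (10,0),\qquad & Q_-:\ (11,0),\qquad & P:\ (-10,3e_2),\\[2pt]
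Q_+':\ (505,495e_1),\qquad & Q_-':\ (506,495e_1),\qquad & P':\ (-505,-495e_1).
\end{array}
\]

\begin{prop}\label{pulse}
There are $\gamma>0$ and a smooth $W\ge0$, supported in $\{|t|\le3,\ |x|\le21\}$, such that for every $f\in L^2$ supported in $P\cup P'$,
\[
(E_W-E)f=\pm\gamma\int_Pf\quad\text{on }Q_\pm,\qquad\qquad(E_W-E)f=0\quad\text{on }Q'_\pm .
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{oned} to an odd $B_1$ with
\[
B_1(s)=\begin{cases}0,&|s|\le5/4,\\ (-1)^{m+1}s^{2m+1},&\operatorname{dist}(|s|,\{3\})\le1/4,\\ (-1)^{m}s^{2m+1},&\operatorname{dist}(|s|,\{2,4\})\le1/4.\end{cases}
\]
Set $W(t,x):=q(t)\chi(x)$, where $\chi\ge0$ is smooth, equals $1$ for $|x|\le20$, and vanishes for $|x|\ge21$.

We first compute the kernel of $E_q$ at $(t,x;t',x')$ for $t'<-3$ and $t>3$. Its Fourier transform in $x-x'$, at $k=|\xi|$, is
\[
\frac{\operatorname{Im}\big(e^{-ikt'}\phi(t)\big)}{k}=\int\frac{\sin k(t-t'-s)}{k}\,dA(s)+\int\frac{\sin k(t+t'-s)}{k}\,B(s)\,ds .
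\]
Let $r=|x-x'|>0$ and $\tau=t+t'$. Where $t-t'-r>12$, the first term and the kernel of $E$ both vanish by \eqref{sine}. In this region the kernel of $E_q-E$ is therefore
\begin{equation}\label{kernel}
\Big(-\frac1{2\pi r}\partial_r\Big)^m\,\frac{B(\tau-r)-B(\tau+r)}{4\pi r}.
\end{equation}
The following values hold on the indicated pairs of balls, with an error less than $1/4$:
\[
\begin{array}{c|cccccc}
&Q_+\times P&Q_-\times P&Q_+'\times P&Q_-'\times P&Q_+\times P'&Q_-\times P'\\ \hline
t-t'-r&17&18&20&21&20&21\\
\tau-r&-3&-2&0&1&-990&-989\\
\tau+r&3&4&990&991&0&1
\end{array}
\]
On the last four pairs \eqref{kernel} vanishes. For the first two, note that $r^{-1}((\tau-r)^{2m+1}-(\tau+r)^{2m+1})$ is a polynomial in $r^2$ with leading term $-2r^{2m}$. So \eqref{kernel} equals $\pm\gamma$ on $Q_\pm\times P$, where $\gamma=\eps\,m!/(2\pi^{m+1})$.

The causal future of $P$ and the causal past of $Q_\pm$ meet $\{|t|\le3\}$ inside $\{|x|<20\}$, where $W=q$. By finite speed of propagation, the kernels of $E_W$ and $E_q$ agree on all six pairs.

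It remains to treat $Q'_\pm\times P'$. Let $\supp f\subset P'$. A point of $\supp W$ on a light ray from $P'$ satisfies
\[
501.9\le|x+495e_1|\le x_1+495.5,
\]
and so has $x_1>6$. Since $E_Wf=Ef-E_W(WEf)$, and $W$ is supported in a time interval of length $6$, the function $WE_Wf$ is supported in $\supp W\cap\{x_1>0\}$. In the same way, a point of $\supp W$ from which a light ray reaches $Q'_\pm$ has $x_1<-6$. Thus $(E_W-E)f=-E(WE_Wf)$ vanishes on $Q'_\pm$.
\end{proof}

\subsection{Delay lines}\label{sec32}

By the remark after Lemma \ref{out} we may assume that $T,a\ge10^4$. Throughout this subsection $(c_n)_{n\ge1}$ is a real sequence such that
\begin{equation}\label{cn}
|c_n|^{1/n}\ \text{ is rapidly decreasing.}
\end{equation}
The index $n$ runs only over those values with $c_n\ne0$, and $\pm$ denotes the sign of $c_n$. Constants may depend on $T$, but not on $n$ or $j$.

For each $n$ we construct a broken light ray from $Q_\pm$ to $P+(nT,0)$. Let $\iota=0$ if $c_n>0$ and $\iota=1$ if $c_n<0$. Choose an odd integer $N=N_n$ and numbers $\sigma_0,\dots,\sigma_N$ with
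\begin{gather*}
\sigma_0=\sigma_1=10+\iota,\qquad\sigma_2=1000+\iota,\qquad\sigma_{N-1}=nT-1000,\qquad\sigma_N=nT-10,\\
1\le\sigma_{j+1}-\sigma_j\le1000\quad(1\le j<N),\qquad\operatorname{dist}(\sigma_j,T\Z)\ge30\quad(2\le j<N).
\end{gather*}
Then $N\le nT$. Put $\ell_\pm(t,x):=t\pm|x-3e_2|$; here both signs are used for every $n$. Given numbers $s_j=s_{n,j}\in[\sigma_j,\sigma_j+10^{-3}]$, define the vertices $y_j=y_{n,j}$ by
\[
y_j:=\Big(\frac{s_j+s_{j+1}}2,\ (-1)^{j+1}\,\frac{s_{j+1}-s_j}2\,e_1\Big)\quad(0\le j<N),\qquad y_N:=\big(\ell_+(y_{N-1}),\,3e_2\big).
\]
For $j<N$ the vertex $y_j$ lies over the $x_1$-axis, and its two null coordinates $t+x_1$, $t-x_1$ are $s_j$, $s_{j+1}$ in some order.

The edges $\xi_j:=y_{j+1}-y_j$ are future-directed null vectors. Indeed, $\xi_j=\frac12(s_{j+2}-s_j)(1,(-1)^je_1)$ for $j\le N-2$, while $\xi_{N-1}$ is null by definition and close to $(495,495e_1+3e_2)$. With $\xi_{-1}:=(1,-e_1)$ we have
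\begin{equation}\label{edges}
|\xi_j|\le C,\qquad\langle\xi_{j-1},\xi_j\rangle\ge1\qquad(0\le j<N).
\end{equation}

For $l\in\Z$, let $O_{n,j,l}$ be the closed ball with center $y_{n,j}+(lT,0)$ and radius $\rho n^{-3}$. Put
\[
\varrho(y,y'):=\big||t-t'|-|x-x'|\big|,
\]
so that two points lie on a common light ray exactly when $\varrho=0$. Call a set \emph{remote} if $\varrho(\cdot,0)\ge25$ on it. Since $|t|+|x|\le24$ on $\supp W$, no light ray meets both $\supp W$ and a remote set.

\begin{lm}\label{geom}
The $s_{n,j}$ can be chosen so that the following hold for all small $\rho>0$.
\begin{enumerate}
\item[(a)] The balls $O_{n,j,l}$ are pairwise disjoint. If a forward light ray leads from one of them to another, then it leads from some $O_{n,j,l}$ to $O_{n,j+1,l}$.
\item[(b)] We have $O_{n,0,0}\subset Q_\pm$, $O_{n,1,0}\subset Q'_\pm$, $O_{n,N-1,-n}\subset P'$ and $O_{n,N,-n}\subset P$. All the other balls are remote.
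\end{enumerate}
\end{lm}

\begin{proof}
We choose the $s_{n,j}$ one at a time, in lexicographic order. The \emph{labels} of step $(n,j)$ are the number $s_{n,j}$ and, if $j\ge1$, the two numbers $\ell_\pm(y_{n,j-1})$. As functions of $s_{n,j}$ they have derivatives $1$ and $\frac12(1\pm x_1/\sqrt{x_1^2+9})$, where $|x_1|\le501$. These derivatives lie in a fixed interval $[c,1]$ with $c>0$.

We require each new label to be at distance at least $\delta n'^{-3}$, modulo $T$, from each label of each earlier step $(n',j')$. The excluded values of $s_{n,j}$ have measure at most $C\delta\sum_{n'}(n'T+1)n'^{-3}$. This is less than $10^{-3}$ for a small fixed $\delta\in(0,1)$, so the choice is always possible.

Let $y=y_{n,j}+(lT,0)$ and $y'=y_{n',j'}+(l'T,0)$, and exclude the case where $n=n'$, $l=l'$ and $|j-j'|\le1$. We claim that
\begin{equation}\label{sep}
\varrho(y,y')\ge\delta\min(n,n')^{-3}.
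\end{equation}
Suppose first that $j<N_n$ and $j'<N_{n'}$. Then $\varrho(y,y')$ is the smaller of the distances between corresponding null coordinates. Each distance has the form $|s-s'+(l-l')T|$ with labels $s,s'$. If these come from different steps, the bound holds by construction. If they come from the same step, then $s=s'$, $n=n'$ and $|j-j'|\le1$. Hence $l\ne l'$, and the distance is at least $T$.

Suppose next that $j'=N_{n'}$. Then $\varrho(y,y')=\min_\pm|t'-\ell_\pm(y)|$. Modulo $T$, the number $t'$ is a label of step $(n',N_{n'})$, and $\ell_\pm(y)$ are labels of step $(n,\min(j+1,N_n))$. The two steps differ unless $n=n'$ and $j\ge N_n-1$. In that case $l\ne l'$, so $|t-t'|\ge T-500$ while $|x-x'|\le500$. This proves \eqref{sep}.

The function $\varrho$ is $\sqrt2$-Lipschitz in each variable, and time increases by at least $0.99$ along each edge. So (a) follows for $\rho\le\delta/4$.

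The inclusions in (b) hold for small $\rho$, since the corresponding centers are within $1/50$ of each other. For any other ball with $j<N$, the center $y$ satisfies $\varrho(y,0)=\min(|s_j+lT|,|s_{j+1}+lT|)\ge29$. For $j=N$ and $l\ne-n$, the center has $|t|\ge T-11$ and $|x|=3$.
\end{proof}

We now put a scatterer in each ball.

\begin{lm}\label{relay}
For small $\rho$ there are real functions $f_{n,j}$ and $V_{n,j}\ge0$, $0\le j\le N_n$, smooth and supported in $O_{n,j,0}$, such that
\begin{equation}\label{chain}
f_{n,0}=-V_{n,0}\,(Ef_{n,0}\pm\gamma),\qquad f_{n,j}=-V_{n,j}\,(Ef_{n,j}+Ef_{n,j-1})\quad(j\ge1),\qquad\int f_{n,N_n}=c_n .
\end{equation}
Moreover, there is a rapidly decreasing sequence $\eps_n$ such that, for all but finitely many $n$,
\begin{equation}\label{size}
\|f_{n,j}\|_\infty\le C\eps_n^{j+1},\qquad\|V_{n,j}\|_{C^k}\le C_k\,\eps_nn^{3k}\quad(k\ge0).
\end{equation}
\end{lm}

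\begin{proof}
Fix $\theta\in C_c^\infty(\R)$ with $\theta\ge0$ and $\theta(s)=e^s$ on $[-2,2]$. Fix $\chi_0\in C_c^\infty(\R^{1+d})$ with $\chi_0\ge0$ and $\chi_0(0)>0$, supported so close to $0$ that $|\langle\xi_j,\eta\rangle|\le1$ on its support for all $n$ and all $-1\le j<N_n$. Suppressing $n$, define
\[
F_j(\eta):=\theta(\langle\xi_j,\eta\rangle)\,\chi_0\Big(\eta-\frac{\langle\xi_j,\eta\rangle}{\langle\xi_j,\xi_{j-1}\rangle}\,\xi_{j-1}\Big)\quad(0\le j<N),\qquad F_N:=\chi_0 .
\]
By \eqref{edges}, these functions are uniformly bounded in $C^\infty$ and supported in a fixed ball $\{|\eta|<R\}$. Since $\xi_{j-1}$ is null,
\begin{equation}\label{thin}
|\langle\xi_{j-1},\eta\rangle|\le1\quad\text{on }\supp F_j .
\end{equation}
For $j<N$, the push-forward of $F_j\,d\eta$ under $\eta\mapsto\langle\xi_j,\eta\rangle$ is $b_j\theta(s)\,ds$, where $b_j=\int\chi_0(\eta)\delta(\langle\xi_j,\eta\rangle)\,d\eta$ is bounded below by a positive constant.

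Let $h:=\rho n^{-3}/R$ and $\widetilde F_j(y):=F_j((y-y_j)/h)$. By scaling and \eqref{fund}, for $|\eta|\le R$,
\[
E\widetilde F_j(y_j+h\eta)=h^2EF_j(\eta),\qquad E\widetilde F_j(y_{j+1}+h\eta)=h^{d-m}G_j(\eta,h)\quad(j<N),
\]
where
\[
G_j(\eta,h):=\frac1{2\pi^{m+1}}\int\delta^{(m)}\big(2\langle\xi_j,\eta-\eta'\rangle+h\langle\eta-\eta',\eta-\eta'\rangle\big)F_j(\eta')\,d\eta' .
\]
For small $h$, the gradient in $\eta'$ of the argument of $\delta^{(m)}$ is bounded away from zero. So $G_j$ is smooth in $(\eta,h)$ up to $h=0$, with uniform bounds, and
\[
G_j(\eta,0)=2^{-m-2}\pi^{-m-1}\,b_j\,\theta^{(m)}(\langle\xi_j,\eta\rangle).
\]
By \eqref{thin} we can fix $\rho$ so small that $h\le1$ and $G_j\ge c>0$ on $\supp F_{j+1}$, for all $n$ and $j$.

For $\eps>0$ put $f_j:=\pm(-\eps h^d)^{j+1}\widetilde F_j$. The first two equations of \eqref{chain} then hold if, at $y=y_j+h\eta$,
\[
V_0=\frac{\eps h^dF_0}{\gamma-\eps h^{d+2}EF_0},\qquad\qquad V_j=\frac{\eps h^mF_j}{G_{j-1}-\eps h^{m+2}EF_j}\quad(1\le j\le N),
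\]
with $V_j=0$ off $\supp\widetilde F_j$. There is $\eps_*>0$, independent of $n$ and $j$, such that for $\eps\le\eps_*$ the denominators are bounded below by a positive constant on $\supp F_j$. For such $\eps$, each $V_j$ is smooth and nonnegative, and $\|V_j\|_{C^k}\le C_k\eps h^{-k}$.

Since $N$ is odd, the last equation of \eqref{chain} holds when $\eps$ equals
\[
\eps_n:=h^{-d}\left(\frac{|c_n|}{h^{d+1}\int\chi_0}\right)^{1/(N+1)} .
\]
As $N+1\le2nT$ and $h^{-1}=O(n^3)$, this sequence is rapidly decreasing by \eqref{cn}. This proves \eqref{chain} and \eqref{size} whenever $\eps_n\le\eps_*$.

For the finitely many remaining $n$, use $\eps=\eps_*$ to define $f_j$ and $V_j$ for $j<N$. Near $y_N=(t_N,3e_2)$, the function $Ef_{N-1}$ is bounded away from zero and has the sign opposite to that of $c_n$. Take
\[
f_N(t,x):=c_n\,\lambda^{-1}\chi_1\big((t-t_N)/\lambda\big)\chi_2(x),
\]
where $\chi_1,\chi_2\ge0$ are test functions of integral one, with $\chi_2$ supported close to $3e_2$. The estimate
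\[
\|Ef_N(t)\|_{H^k}\le\int_{-\infty}^t(t-t')\|f_N(t')\|_{H^k}\,dt'
\]
shows that $Ef_N=O(\lambda)$ on $\supp f_N$. For small $\lambda$, therefore, $V_N:=-f_N/(Ef_N+Ef_{N-1})$ is smooth, nonnegative and supported in $O_{n,N,0}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Clearly (iii) implies (ii). Also (ii) implies (i), by Proposition \ref{upper} and because $Z_V$ commutes with conjugation when $V$ is real. Assume (i), and write
\[
D(w):=\prod_j(1-z_jw)=1-\sum_{n\ge1}c_nw^n .
\]
The $c_n$ are real. For $0<p\le1$,
\[
|c_n|^p\le\sum_{j_1<\dots<j_n}|z_{j_1}\cdots z_{j_n}|^p\le\frac1{n!}\Big(\sum_j|z_j|^p\Big)^n ,
\]
so $|c_n|^{1/n}=O(n^{-1/p})$ and \eqref{cn} holds. Let $W_l$, $V_{n,j,l}$ and $f_{n,j,l}$ be the translates by $(lT,0)$ of the functions in Proposition \ref{pulse} and Lemma \ref{relay}. Define
\[
V':=\sum_{n,j,l}V_{n,j,l},\qquad V:=V'+\sum_{l\in\Z}W_l .
\]
For fixed $n$ the sum over $j,l$ is locally finite and its terms have disjoint supports. By \eqref{size}, the sum over $n$ converges in every $C^k$. Hence $V\in\V_{[0,\infty)}$. We determine its outgoing solutions.

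For $f\in L^2_{\rm loc}$ vanishing outside the balls $O_{n,j,l}$, put $S_lf:=-E_{W_l}(W_lEf)$. Equivalently, $S_lf=Eg_l$, where $g_l$ is the unique solution of $g_l=-W_l(Ef+Eg_l)$. No light ray meets the supports of two different $W_l$. So if $u$ is outgoing and $f=-V'u$, then $-W_lu$ solves the equation for $g_l$. It follows that
\begin{equation}\label{red}
u=Ef+\sum_lS_lf,\qquad f=-V'\Big(Ef+\sum_lS_lf\Big),
\end{equation}
where the sums are locally finite. Conversely, if $f\in L^2_{\rm loc}$ solves the second equation, then the first defines an outgoing $u$ with $-V'u=f$.

Set
\[
\mu_l:=\int_{P+(lT,0)}f=\sum_n\int_{O_{n,N_n,l-n}}f .
\]
We compute $S_0f$ on the balls, using Lemma \ref{geom}(b). The remote balls and those in $Q_\pm\cup Q'_\pm$ contribute nothing to $WEf$, so
\[
S_0f=(E_W-E)(1_{P\cup P'}f).
\]
Also, $S_0f=Eg_0$ vanishes on the remote balls and on $P\cup P'$. By Proposition \ref{pulse} and translation, $S_lf$ therefore equals $\pm\gamma\mu_l$ on $O_{n,0,l}$, for each $n$, and vanishes on all the other balls.

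Let $\varphi_{n,j,l}$ be the restriction of $f$ to $O_{n,j,l}$. By Lemma \ref{geom}(a), the second equation of \eqref{red} now reads
\[
\varphi_{n,0,l}=-V_{n,0,l}\,(E\varphi_{n,0,l}\pm\gamma\mu_l),\qquad\varphi_{n,j,l}=-V_{n,j,l}\,(E\varphi_{n,j,l}+E\varphi_{n,j-1,l})\quad(j\ge1).
\]
Given $\mu_l$, these equations determine the $\varphi_{n,j,l}$ successively. Indeed, if $\varphi=-V_{n,j,l}E\varphi$, then $E\varphi$ is annihilated by $\Box+V_{n,j,l}$ and vanishes in the past, so it is zero. Comparing with \eqref{chain}, we obtain
\begin{equation}\label{rec}
f=\sum_{n,j,l}\mu_l\,f_{n,j,l},\qquad\qquad\mu_l=\sum_{n\ge1}c_n\mu_{l-n}\quad(l\in\Z).
\end{equation}
In particular the map $u\mapsto(\mu_l)$ is injective. It carries $\mathcal T$ to the shift $(\mathcal S\mu)_l=\mu_{l+1}$.

Conversely, let $(\mu_l)$ solve the recurrence in \eqref{rec}, with $|\mu_l|\le C\Lambda^{|l|}$ for some $\Lambda\ge1$. Define $f$ by the first formula in \eqref{rec}. The time coordinate of $y_{n,j}$ lies in $[0,1001(j+1)]$. So the balls $O_{n,j,l}$ which meet a given bounded time interval have $|l|\le j+C'$, with $C'$ depending on the interval. By \eqref{size}, $|f|\le C''(\Lambda\eps_n)^{j+1}$ on these balls, apart from finitely many of them. Since $\eps_n\to0$, the function $f$ is locally bounded. The recurrence says that $\int_{P+(lT,0)}f=\mu_l$. Hence $f$ solves the second equation of \eqref{red}, and $(\mu_l)$ comes from an outgoing solution.

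Finally, let $z\ne0$. The sequences annihilated by $(\mathcal S-z)^k$ are the products of $z^l$ with polynomials in $l$ of degree less than $k$. On this $k$-dimensional space $\mathcal S$ is a single Jordan block, and the recurrence is the equation $D(\mathcal S^{-1})\mu=0$. By Lemma \ref{out},
\[
\dim\ker(Z_V-z)^k=\min\big(k,\ \operatorname{ord}_{1/z}D\big)\qquad\text{for all }k\ge1 .
\]
Thus the resonances of $V$ are exactly the $z_j$, with the prescribed algebraic multiplicities, and each has geometric multiplicity one. \qed

\section{PROOFS OF THEOREMS \ref{thm3} AND \ref{thm2}}\label{sec4}

\subsection{Proof of Theorem \ref{thm3}}

We use two standard facts. First, the logarithm of the spectral radius of an analytic family of bounded operators on a connected open set is plurisubharmonic or identically $-\infty$; this is Vesentini's theorem, \cite{Ve}. Second, for a compact operator $K$ on a Hilbert space, the spectral radius of the exterior power $\bigwedge^jK$ is the product of the $j$ largest moduli of the eigenvalues of $K$, see \cite{Si}. Applying these facts to the compact operators $Z_{V_\zeta}^{n_0}$ of Proposition \ref{upper}, we find that
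\[
\Phi_j(\zeta):=\frac1j\sum_{i=1}^j\log|z_i(V_\zeta)|
\]
is plurisubharmonic on $\Omega$. By hypothesis, $\Phi_j(\zeta_0)\ge-L(j)$.

Let $\Omega'\Subset\Omega$ be open and connected with $\zeta_0\in\Omega'$, and choose $C\ge0$ with $\|Z_{V_\zeta}\|\le e^C$ on $\Omega'$. The series
\[
\Psi:=\sum_k\frac{\Phi_{2j_k}-C}{M_k}
\]
has nonpositive plurisubharmonic terms on $\Omega'$ and converges at $\zeta_0$. Hence $\Psi$ is plurisubharmonic, and outside the pluripolar set $\{\Psi=-\infty\}$ the terms of the series tend to zero. Since the moduli $|z_i|$ are nonincreasing and at most $e^C$,
\[
\log|z_j(V_\zeta)|\ge2\big(\Phi_{2j}(\zeta)-C\big).
\]
So if $\Psi(\zeta)>-\infty$, then $\log|z_{j_k}(V_\zeta)|\ge-M_k$ for all large $k$. Exhausting $\Omega$ by countably many such sets $\Omega'$ proves the first assertion.

For the second, take $j_k=2^k$ and $M_k=k^{3/2}L(2^{k+1})$. If $2^{k-1}<j\le2^k$, then $|z_j|\ge|z_{j_k}|$, and $M_k\le L(4j)\log^2j$ once $j$ is large. \qed

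\subsection{Resonances of generic potentials}

\begin{proof}[Proof of Theorem \ref{thm2}]
The ordered moduli of the eigenvalues of a compact operator are continuous in operator norm. By Proposition \ref{upper}, each function $V\mapsto|z_j(V)|$ is therefore continuous on $\V_\F$. It follows that
\[
\mathfrak M=\bigcap_{J\ge1}\ \bigcup_{j\ge J}\{V\in\V_\F:|z_j(V)|>\epsilon_j\}
\]
is a $G_\delta$ set.

To prove density, choose integers $0=j_0<j_1<j_2<\cdots$ with $\epsilon_{j_k}<(2j_k)^{-k^3}$ for $k\ge1$. Put
\[
M_k:=k^3\log(2j_k),\qquad L(j):=1+k\log j\quad\text{for }2j_{k-1}<j\le2j_k .
\]
Then $L$ is nondecreasing, $\sum_kL(2j_k)/M_k<\infty$, and $e^{-M_k}>\epsilon_{j_k}$. The sequence $e^{-L(j)}$ is rapidly decreasing. By Theorem \ref{thm1}, it is the list of resonances of some $V^*\in\V_{[0,\infty)}$.

Given $V\in\V_\F$, apply Theorem \ref{thm3} to the family $V_\zeta=(1-\zeta)V+\zeta V^*$, $\zeta\in\C$, with $\zeta_0=1$. For $\zeta$ outside a pluripolar set, $|z_{j_k}(V_\zeta)|>\epsilon_{j_k}$ for all large $k$. This set meets $(0,1)$ in a set of measure zero, and $V_\zeta\in\V_\F$ for $0<\zeta<1$. Hence $V_\zeta\in\mathfrak M$ for arbitrarily small $\zeta>0$. Since $V_\zeta\to V$ in $C^\infty$ as $\zeta\to0$, the set $\mathfrak M$ is dense.
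\end{proof}

\end{document}
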